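\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\fract}{Frac}
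\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Cylinders and stable rationality]{Locally nilpotent derivations
on cylinders and stable rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification}: 14R10, 14R20,
13N15, 14E08.\\
\indent{\it Key words}: locally nilpotent derivations, Makar-Limanov
invariant, cancellation, stable rationality, Ch\^atelet surfaces}

\begin{abstract}
Let $X$ be an affine variety over a field $\KK$ of characteristic $0$.
We prove that if a locally nilpotent derivation on some cylinder
$X\times\AF^N$ does not annihilate $\KK[X]$, then the class of a
resolution of $X$ in the Grothendieck ring is divisible by the class of
the affine line. Hence cancellation in any number of variables holds
for every affine variety that is not stably birational to a variety of
smaller dimension.

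For affine Ch\^atelet surfaces there is no other obstruction: such a
surface has a flexible cylinder if and only if it is stably rational.
This leads to smooth affine threefolds that are not birationally ruled
and yet have a cylinder with trivial Makar-Limanov invariant, and to
non-ruled counterexamples to cancellation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\KK$ be a field of characteristic $0$ and let $X$ be an affine
variety over $\KK$. Actions of the additive group $\KK_+$ on $X$
correspond to locally nilpotent derivations (LNDs) of $\KK[X]$, and the
functions annihilated by all of them form the Makar-Limanov invariant
$\ML(X)$. One calls $X$ \emph{rigid} if $\ML(X)=\KK[X]$, and
\emph{stably rigid} if
$$\ML(X\times\AF^N)=\KK[X]\quad\mbox{for all}\quad N\geq0\,.$$
The second notion is the one that matters for the cancellation problem.
If $X$ is stably rigid, then $X\times\AF^N\simeq X'\times\AF^N$ implies
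$X\simeq X'$.

In \cite{Li1} Liendo classified the homogeneous LNDs on affine varieties
with a torus action of complexity one, and found non-rational varieties
with trivial Makar-Limanov invariant. This raised the question of what
LNDs do say about the birational type. He answered it for the invariant
$\ML(X)$ in \cite{Li2}: over an algebraically closed field and in
dimension at least two, the varieties with $\ML(X)=\KK$ realize exactly
the birational types $Y\times\PP^2$. More simply, a variety that is not
rigid is \emph{ruled}, i.e., birational to some $Y\times\PP^1$.

We study the same question for LNDs on the cylinders $X\times\AF^N$. The
classical criteria for cancellation rest on a shortage of affine lines
or of rational curves, see \cite{IF,Dr}. Rigidity alone does not imply
stable rigidity. Indeed, Dubouloz \cite{Du} constructed rigid surfaces
$S$ such that $S\times\AF^2$ is flexible in codimension one, and even
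flexible by \cite{GPP}. These surfaces are rational. Likewise, all the
counterexamples to cancellation that we know from the literature are
ruled, including the recent ones for affine space \cite{OA,ADWW}. One
might therefore expect every non-ruled affine variety to be stably
rigid. We show that this is false, and that it becomes true when
ruledness is replaced by its stable birational analogue.

Our first main result is Theorem \ref{main}. It says that if $X$ is not
stably rigid and $\widetilde X\to X$ is a resolution of singularities,
then
$$[\widetilde X]\equiv0\pmod{[\AF^1]}$$
in the Grothendieck ring of varieties. Consequently $X$ is stably
birational to a variety of smaller dimension (Corollary
\ref{cor-stable}). For instance, cancellation holds for every
unirational complex affine threefold that is not stably rational. The
theorem also extends to any complexity the restriction found in
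\cite{Li1} on the affine base curve of a $\TT$-variety with an LND of
horizontal type (Corollary \ref{cor-torus}).

Our second main result, Theorem \ref{chatelet}, is a converse for the
affine Ch\^atelet surfaces
$$S=\{u^2-av^2=P(z)\}\subseteq\AF^3,\qquad\deg P=3\,.$$
If $S$ is stably rational, then $S\times\AF^6$ is flexible. Otherwise
$S$ is stably rigid. The first case contains the stably rational,
non-rational surfaces of Beauville, Colliot-Th\'el\`ene, Sansuc and
Swinnerton-Dyer \cite{BCSS}.

Taking such surfaces as generic fibers, we obtain two kinds of smooth
affine threefolds over any algebraically closed field of characteristic
$0$, none of them ruled. Those of the first kind satisfy
$\ML(X\times\AF^{12})=\KK$ (Corollary \ref{cor-ML}). Those of the second
kind fall into infinitely many isomorphism classes but all have the same
cylinder $X\times\AF^6$ (Theorem \ref{cancel}).

Some ingredients come from earlier work. The measure on valuations in
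Subsection \ref{sub-val} is an elementary relative of the motivic volume
of \cite{NS,KT}, and the way we cut a set of valuations into discs is
borrowed from cell decomposition over valued fields \cite{De}. Lemma
\ref{iso} is an explicit biregular version of the torsor argument of
\cite{BCSS}. The use of a projective base curve to make the
Makar-Limanov invariant trivial is taken from \cite{Li1}.

We do not obtain a converse of Theorem \ref{main} for general $X$. The
obstruction vanishes for affine space, so the cancellation problem for
$\AF^3$ is not addressed here. We also do not know whether a non-ruled
complex variety can have a flexible cylinder.

Section \ref{pre} collects the facts on valuations and LNDs that we use.
The obstruction is established in Section \ref{obs}, and Ch\^atelet
surfaces are treated in Section \ref{cha}. Section \ref{app} contains
the applications to threefolds. Only in that section is $\KK$ assumed
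algebraically closed.

\section{Preliminaries}\label{pre}

\subsection{Valuations and the Grothendieck ring}\label{sub-val}

A variety is an integral separated $\KK$-scheme of finite type. Let
$\LL=[\AF^1]$ and $\RR=K_0(\mathrm{Var}_\KK)/(\LL)$. Every constructible
subset $Z$ of a variety has a class $[Z]\in\RR$. We need the following
known results.

\begin{theorem}\label{LL}
\begin{enumerate}[(i)]
\item If $\varphi:V'\to V$ is a birational morphism of smooth projective
varieties and $Z\subseteq V$ is constructible, then
$[\varphi^{-1}(Z)]=[Z]$ in $\RR$.
\item The class in $\RR$ of a smooth projective variety depends only on
its stable birational type, and $\RR$ is the free abelian group on these
types.
\end{enumerate}
\end{theorem}

Assertion (i) is clear for a blowup with smooth center, since the
exceptional divisor is a Zariski locally trivial projective bundle. It
follows in general from weak factorization \cite{AKMW}, in which all the
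intermediate varieties can be taken to map to $V$. Assertion (ii) is the
theorem of Larsen and Lunts \cite{LaLu}. By \cite{Bi} it holds over any
field of characteristic $0$.

For a finitely generated field extension $L$ of $\KK$, let $\Val(L)$ be
the set of valuations of $L$, of any rank, that are trivial on $\KK$. We
write valuations multiplicatively, as $|\cdot|$.

\begin{definition}
A subset $E\subseteq\Val(L)$ is \emph{constructible} if there are a
smooth quasi-projective model $V$ of $L$ and a constructible subset
$Z\subseteq V$ such that $E$ consists of the valuations having a center
in $Z$. Its \emph{measure} is $\mu(E)=[Z]\in\RR$.
\end{definition}

\begin{lemma}\label{measure}
\begin{enumerate}[(i)]
\item The constructible subsets form a Boolean algebra on which $\mu$ is
well defined and additive.
\item For $f,g\in L$ the set $\{|f|\leq|g|\}$ is constructible.
\item If $E\subseteq\Val(L)$ is constructible, then its preimage in
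$\Val(L(t))$ is constructible and has the same measure.
\end{enumerate}
\end{lemma}

\begin{proof}
By resolution of singularities we can always take $V$ projective, and
any two such models are dominated by a third. Every scheme point of a
model is the center of a valuation, so $Z$ is determined by $E$ and $V$.
Thus (i) follows from Theorem \ref{LL} (i). For (ii) we may assume
$g\neq0$ and take a model on which $f/g$ is a morphism to $\PP^1$. For
(iii) we use $Z\times\PP^1\subseteq V\times\PP^1$.
\end{proof}

\subsection{Locally nilpotent derivations and cylinders}

The next lemma is standard, see \cite[Chapter 1]{Fr}.

\begin{lemma}\label{LND}
Let $A$ be a finitely generated $\KK$-domain.
\begin{enumerate}[(i)]
\item Let $\partial\neq0$ be an LND of $A$ and
$K=\fract(\ker\partial)$. There is $s\in A$, transcendental over $K$,
such that $A\subseteq K[s]$ and $\fract A=K(s)$. Moreover
$A\cap K=\ker\partial$.
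\item Every LND annihilates the units of $A$.
\item If $0\neq h\in A$ and $\partial$ is an LND of $A[h^{-1}]$, then
$h^e\partial$ restricts to an LND of $A$ for $e\gg0$.
\end{enumerate}
\end{lemma}

Following \cite{AFKKZ}, we call a smooth affine variety \emph{flexible}
if its LNDs span the tangent space at every geometric point. Only LNDs
defined over $\KK$ are allowed in this definition.

\begin{lemma}\label{strong}
If $X$ is stably rigid, then every isomorphism
$X\times\AF^N\simeq X'\times\AF^N$ identifies $\KK[X]$ with $\KK[X']$.
\end{lemma}

\begin{proof}
The partial derivatives on $X'\times\AF^N$ annihilate $\KK[X]$, so
$\KK[X]\subseteq\KK[X']$. This extension is algebraic since
$\dim X=\dim X'$, and $\KK[X]$ is algebraically closed in
$\KK[X\times\AF^N]$.
\end{proof}

\section{An obstruction to locally nilpotent derivations}\label{obs}

By Lemma \ref{LND} (i), an LND turns regular functions into polynomials
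in one variable over a field $K$. Over a valued field, the locus where
such polynomials are bounded by $1$ is a finite union of closed discs.
We show that this forces the corresponding set of valuations to have
measure zero. In this section $K$ is a finitely generated field
extension of $\KK$. We begin with a single disc centered at the origin.

\begin{lemma}\label{disc}
Let $E_0\subseteq\Val(K)$ be constructible, $g\in K^*$ and $j\geq1$. Let
$E\subseteq\Val(K(t))$ be the set of valuations that restrict to an
element of $E_0$ and satisfy $|gt^j|\leq1$. Then $\mu(E)=0$.
\end{lemma}

\begin{proof}
Let $E_0$ be given by $Z\subseteq Y$, where $Y$ is a smooth projective
model of $K$. The group $\Gm$ acts on $Y\times\PP^1$ by scaling $t$. An
equivariant resolution of the graph of $gt^j$ is a smooth projective
$\Gm$-variety $W$, with an invariant morphism $p:W\to Y$ and a morphism
$\varphi=gt^j:W\to\PP^1$ of weight $j$. We have
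$$\mu(E)=[W^\circ],\quad\mbox{where}\quad
W^\circ=p^{-1}(Z)\cap\varphi^{-1}(\AF^1)\,.$$

Let $F_i$ be the connected components of the fixed locus. On each of
them $\varphi$ is identically $0$ or identically $\infty$. By the
theorem of Bia{\l}ynicki-Birula \cite{BB} (see \cite{Bro} for arbitrary
fields), $W$ is a disjoint union of locally closed subsets $W_i$ such
that $x\mapsto\lim_{\lambda\to0}\lambda x$ is a Zariski locally trivial
$\AF^{d_i}$-bundle $W_i\to F_i$. Here $d_i$ is the number of positive
weights in the normal bundle of $F_i$. A point lies in $W^\circ$ if and
only if its limit does. Therefore
$$[W^\circ]=\sum_{\varphi(F_i)=0}\LL^{d_i}\,[F_i\cap p^{-1}(Z)]\,.$$
Suppose that $d_i=0$. The same theorem, applied to the inverse action,
shows that the points tending to $F_i$ as $\lambda\to\infty$ are dense
in $W$. One of them has $\varphi\neq0$, and so $\varphi(F_i)=\infty$.
Hence every term of the sum is divisible by $\LL$.
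\end{proof}

\begin{notation}\label{type}
We fix polynomials $f_1,\ldots,f_m\in K[s]$, not all constant, and we
write $f^{[i]}=f^{(i)}/i!$. Let $\Omega\supseteq K$ be a valued field
whose valuation is trivial on $\KK$. We call $b\in\Omega$
\emph{admissible} if $|f_\iota(b)|\leq1$ for all $\iota$. Its
\emph{radius} is
$$r(b)=\min\left\{|f_\iota^{[i]}(b)|^{-1/i}\ \Big|\
1\leq\iota\leq m,\ i\geq1,\ f_\iota^{[i]}(b)\neq0\right\}\,.$$
Choose $\rho$ with $|\rho|=r(b)$ in a valued algebraic closure of
$\Omega$. Then the polynomials $f_\iota(b+\rho T)$ have coefficients in
the valuation ring, and at least one has non-constant reduction. These
two properties characterize $r(b)$. We say that $b$ has \emph{type}
$(\iota,j)$ if $\iota$ is the first index for which the reduction is
non-constant and $j$ is the degree of this reduction. In that case, for
$r=r(b)$,
\begin{equation}\label{taylor}
|f_\iota^{[i]}(b)|\leq r^{-i}\ \ (0\leq i<j),\qquad
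|f_\iota^{[j]}(b)|=r^{-j},\qquad
|f_\iota^{[i]}(b)|<r^{-i}\ \ (i>j)\,.
\end{equation}
Being admissible of a given type amounts to finitely many inequalities
between powers of the values $|f_\iota^{[i]}(b)|$.
\end{notation}

\begin{lemma}\label{shift}
If $b$ is admissible and $|b'-b|\leq r(b)$, then $b'$ is admissible,
with the same radius and the same type as $b$.
\end{lemma}

\begin{proof}
We pass from $f_\iota(b+\rho T)$ to $f_\iota(b'+\rho T)$ by translating
$T$ by an element of the valuation ring. This preserves the integrality
of the coefficients and the degree of the reduction.
\end{proof}

To apply Lemma \ref{disc} we need a center for each disc. In a disc of
type $(\iota,j)$ we use a root of $f_\iota^{[j-1]}$. This root becomes a
rational function on an \'etale neighborhood, and passing to that
neighborhood does not change the measure.

\begin{proposition}\label{zero}
The set $\{|f_1|\leq1,\ldots,|f_m|\leq1\}\subseteq\Val(K(s))$ has
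measure zero.
\end{proposition}

\begin{proof}
This is the set of valuations for which $s$ is admissible. It is a
finite disjoint union of constructible subsets on which the type of $s$
is constant. Let $E$ be a non-empty one, of type $(\iota,j)$, and let
$f=f_\iota$. It suffices to prove $\mu(E)=0$. Since $j\leq\deg f$, we
can define
$$\varepsilon=-\frac{f^{[j-1]}(s)}{jf^{[j]}(s)}\in K(s)^*,\qquad
Q(T)=\frac{f^{[j-1]}(s+\varepsilon T)}{f^{[j-1]}(s)}
=1-T+\sum_{l\geq2}q_lT^l\,.$$
By Taylor's formula $q_l$ is a rational multiple of
$\varepsilon^{l-1}f^{[j-1+l]}(s)/f^{[j]}(s)$. So for a valuation in $E$,
with $r=r(s)$, the relations \eqref{taylor} give
\begin{equation}\label{small}
|\varepsilon|\leq r\qquad\mbox{and}\qquad
|q_l|<\left(|\varepsilon|/r\right)^{l-1}\leq1\,.
\end{equation}

Choose a smooth projective model $V$ of $K(s)$ on which $E$ is given by
a subset $Z$ and all the $q_l$ are morphisms to $\PP^1$. By
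\eqref{small}, the $q_l$ vanish at every point of $Z$. Let
$V_0\supseteq Z$ be the open set where they are regular, and let
$$V'=\left\{(x,T)\in V_0\times\AF^1\mid Q=0,\
\partial Q/\partial T\neq0\right\}\,.$$
Then $V'$ is \'etale over $V_0$, hence smooth, and it contains
$Z\times\{1\}$. So $\mu(E)=[Z]$ is the sum of the classes of the sets
$Z''=(Z\times\{1\})\cap V''$, where $V''$ runs over the connected
components of $V'$.

Fix such a component. The element $c=s+\varepsilon T$ of its function
field is a root of the non-zero polynomial $f^{[j-1]}$. Thus $K'=K(c)$
is finite over $K$, and $\KK(V'')=K'(t)$ with $t=s-c$. We claim that a
valuation of $K'(t)$ has a center in $Z''$ if and only if
\begin{equation}\label{cell}
c\mbox{ is admissible of type }(\iota,j)\quad\mbox{and}\quad
|t|\leq r(c)\,.
\end{equation}

Assume that it has a center in $Z''$. Then $s$ is admissible of type
$(\iota,j)$ and $|T|=1$. So $|c-s|=|\varepsilon|\leq r(s)$, and Lemma
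\ref{shift} gives \eqref{cell}.

Conversely, assume \eqref{cell}. By Lemma \ref{shift} the valuation
restricts to an element of $E$, and $r(s)=r(c)=r$. We have
$0<|T|\leq r/|\varepsilon|$, so \eqref{small} gives $|q_lT^l|<|T|$ for
all $l\geq2$. Now $Q(T)=0$ yields $|1-T|<|T|$, whence $|T|=1$ and
$|1-T|<1$. The valuation therefore has a center on $V_0\times\AF^1$,
lying in $Z\times\{1\}$. This center belongs both to $V'$ and to the
closure of $V''$, so it is in $Z''$. The claim is proved.

The first condition in \eqref{cell} defines a constructible subset of
$\Val(K')$. If this subset is empty, so is $Z''$. Otherwise
$f^{[j]}(c)\neq0$, and by \eqref{taylor} the second condition reads
$|f^{[j]}(c)\,t^j|\leq1$. Hence $[Z'']=0$ by Lemma \ref{disc}.
\end{proof}

We can now prove the obstruction. By a resolution we mean a projective
birational morphism from a smooth variety.

\begin{theorem}\label{main}
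Let $M\to X$ be a dominant morphism of affine varieties whose generic
fiber is stably rational over $\KK(X)$, for instance the projection
$X\times\AF^N\to X$. If some LND of $\KK[M]$ does not annihilate
$\KK[X]$, then $[\widetilde X]=0$ in $\RR$ for every resolution
$\widetilde X\to X$.
\end{theorem}

\begin{proof}
Let $f_1,\ldots,f_m$ generate $\KK[X]$. As $\widetilde X\to X$ is
proper, a valuation of $\KK(X)$ has a center on $\widetilde X$ if and
only if $|f_\iota|\leq1$ for all $\iota$. So these inequalities define a
subset of $\Val(\KK(X))$ of measure $[\widetilde X]$. The fields
$\KK(X)$ and $\KK(M)$ have a common purely transcendental extension. By
Lemma \ref{measure} (iii), the same inequalities define a subset of
$\Val(\KK(M))$ of the same measure. By Lemma \ref{LND} (i) we can write
$\KK(M)=K(s)$ in such a way that the $f_\iota$ lie in $K[s]$ and are not
all in $K$. Proposition \ref{zero} completes the proof.
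\end{proof}

\begin{corollary}\label{cor-stable}
A stable birational class contains an affine variety of dimension $n$
that is not stably rigid if and only if it contains a variety of
dimension less than $n$. In particular, if an affine variety $X$ is not
stably birational to a variety of smaller dimension, then
$X\times\AF^N\simeq X'\times\AF^N$ implies $X\simeq X'$.
\end{corollary}

\begin{proof}
Let $X$ have dimension $n$ and not be stably rigid. Let $V$ be a smooth
projective completion of $\widetilde X$. By Theorem \ref{main},
$[V]=[V\setminus\widetilde X]$ in $\RR$. By resolution of singularities,
the right hand side is an integral combination of classes of smooth
projective varieties of dimension less than $n$. Theorem \ref{LL} (ii)
shows that $V$ is stably birational to one of them. Conversely, if $Y$
is affine of dimension $d<n$, then $Y\times\AF^{n-d}$ is not rigid. The
last assertion follows from Lemma \ref{strong}.
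\end{proof}

\begin{corollary}\label{cor-torus}
Let a split torus $\TT$ act on an affine variety $M$. Let
$X=\spec\KK[M]^\TT$ and assume that $\KK(X)=\KK(M)^\TT$. If some LND of
$\KK[M]$, homogeneous or not, is non-zero on $\KK(M)^\TT$, then
$[\widetilde X]=0$ in $\RR$.
\end{corollary}

\begin{proof}
The field $\KK(M)$ is purely transcendental over $\KK(M)^\TT$.
\end{proof}

Over an algebraically closed field, $\AF^1$ is the only smooth affine
curve whose class in $\RR$ vanishes. So in complexity one we recover the
restriction of \cite[Subsection 3.2]{Li1} in the non-elliptic case.

\begin{example}
Unirational complex curves and surfaces are rational. Hence a
unirational complex affine threefold that is not stably rational is
stably rigid. This applies to all affine models of the Artin--Mumford
threefold \cite{AM}, and of a very general cubic threefold \cite{EGS}.
The complement of a smooth hyperplane section in such a cubic is covered
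by affine lines, so it is outside the scope of the Iitaka--Fujita
theorem.
\end{example}

\section{Locally nilpotent derivations on cylinders over Ch\^atelet
surfaces}\label{cha}

In this section we fix $a\in\KK^*$ and a separable cubic polynomial
$P\in\KK[z]$, and we consider the smooth \emph{affine Ch\^atelet
surface}
$$S=\spec\KK[u,v,z]/(u^2-av^2-P(z))\,.$$
After multiplying $u$, $v$ and $z$ by the leading coefficient of $P$, we
may assume that $P$ is monic. We denote its roots by $\theta_i$,
$i\in\ZZ/3$, and its splitting field by $\Lambda$. We put
$z_i=z-\theta_i$ and fix a square root $\omega$ of $a$.

\subsection{The standard completion}\label{completion}

Let $\zeta=1/z$. Gluing the conic bundles
$$\{U^2-aV^2=P(z)W^2\}\quad\mbox{and}\quad
\{U^2-aV^2=\zeta^4P(1/\zeta)W'^2\}$$
in $\PP^2\times\AF^1$ via $W'=z^2W$, we get a smooth projective
completion $\bar S$ of $S$. Over $\KK(\omega)$ the boundary is a chain of
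four rational curves
$$\Sigma_+,\ \Phi_+,\ \Phi_-,\ \Sigma_-\quad
\mbox{with self-intersections}\quad -2,\ -1,\ -1,\ -2\,.$$
Here $\Sigma_\pm$ are the sections $(\pm\omega:1:0)$, and
$\Phi_\pm=\{U=\pm\omega V\}$ are the components of the fiber $\zeta=0$.
If $a$ is not a square, the Galois group reverses the chain. In any case
the boundary is the disjoint union of a rational point and two affine
lines over the algebra $\KK[T]/(T^2-a)$. Hence
\begin{equation}\label{class}
[S]=[\bar S]-1\quad\mbox{in }\RR\,.
\end{equation}

The next two lemmas are classical in nature. We include the short
proofs.

\begin{lemma}\label{brauer}
If $S$ is stably rational, then $a$ is a square in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that it is not, and consider the quaternion class
$\beta=(a,z_1)\in\Br\Lambda(S)$. Let $\nu$ be an additive discrete
valuation of $\Lambda(S)$ over $\Lambda$ such that $a$ is not a square
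in the residue field. Then $\nu(z_1z_2z_3)=\nu(u^2-av^2)$ is even. The
three numbers $\nu(z_i)$ are equal if $\nu(z)<0$, and otherwise at most
one of them is non-zero. So $\nu(z_1)$ is even. This shows that $\beta$
is unramified.

By stable rationality, $\beta$ comes from some $\beta_0\in\Br\Lambda$.
By Witt's theorem, the kernel of $\Br\Lambda(z)\to\Br\Lambda(S)$
consists of $0$ and $(a,P)$, see \cite{GS}. But $(a,z_1)-\beta_0$ is
ramified at $\theta_1$ and not at $\theta_2$, so it equals neither of
them.
\end{proof}

\begin{lemma}\label{aut}
Let $S$ and $S'$ be the surfaces given by $(a,P)$ and $(a',P')$, where
$a$ and $a'$ are not squares. Every isomorphism $\varphi:S\to S'$
satisfies $\varphi^*z=\lambda z+\lambda'$ with
$\lambda,\lambda'\in\KK$. This affine map sends the roots of $P$ to
those of $P'$.
\end{lemma}

\begin{proof}
Over $\bar\KK$, let $G$ be the minimal resolution of the closure of the
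graph of $\varphi$ in $\bar S\times\bar S'$. The Galois group acts on
$G$, and no $(-1)$-curve is contracted by both projections. Suppose that
$G\to\bar S'$ contracts a $(-1)$-curve $\Gamma$. Then $\Gamma$ is the
strict transform of a boundary curve of $\bar S$. This curve must be
$\Phi_+$ or $\Phi_-$, and none of its points is blown up. Hence $\Gamma$
meets its conjugate $\Gamma'$, which is contracted as well. This is
impossible because $(\Gamma+\Gamma')^2=0$.

By symmetry, $\varphi$ extends to an isomorphism $\bar S\to\bar S'$. It
respects the fibers $\Phi_++\Phi_-$ at infinity. So it respects the
conic bundles and their singular fibers.
\end{proof}

\subsection{Construction of the derivations}\label{construction}

In this subsection we assume that $a$ is a square multiple of the
discriminant of $P$. Then $\omega\in\Lambda$. An element of
$\mathrm{Gal}(\Lambda/\KK)$ acts on the roots by a permutation $\pi$,
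and it multiplies $\omega$ by the sign of $\pi$.

\begin{notation}
Let $\alpha_j,\beta_j$, $j=0,1,2$, be coordinates on $\AF^6$. Over
$\Lambda$ we put
$$x=u+\omega v,\quad y=u-\omega v,\quad
A_j=\alpha_j+\omega\beta_j,\quad B_j=\alpha_j-\omega\beta_j\,,$$
so that $xy=z_1z_2z_3$. We further put
$$\xi_i=xA_0+z_iA_1+z_i^2A_2,\qquad\eta_i=yB_0+z_iB_1+z_i^2B_2\,,$$
$$n_i=\frac{\xi_i\eta_i}{z_i},\qquad m=\frac{\xi_1\xi_2\xi_3}{x},\qquad
m'=\frac{\eta_1\eta_2\eta_3}{y},\qquad g=mm'=n_1n_2n_3\,.$$
These functions are regular because $xy=z_1z_2z_3$. The function $g$ is
Galois invariant, so it lies in $\KK[S\times\AF^6]$. It is homogeneous
of degree $6$ in the coordinates of $\AF^6$. On the open set
$\{g\neq0\}$ we define
$$U_i=\frac{\xi_i\,n_{i+1}}{m},\qquad V_i=\frac{\eta_i\,n_{i-1}}{m'}\,.$$
Then
\begin{equation}\label{UV}
U_iV_i=z_i,\qquad U_1U_2U_3=x\,\frac{m'}{m},\qquad
V_1V_2V_3=y\,\frac{m}{m'}\,.
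\end{equation}
A Galois element sends $n_i$ to $n_{\pi(i)}$. If $\pi$ is even, it sends
$U_i,V_i,m,m'$ to $U_{\pi(i)},V_{\pi(i)},m,m'$. If $\pi$ is odd, then
$\pi(i+1)=\pi(i)-1$, and it sends them to $V_{\pi(i)},U_{\pi(i)},m',m$.
\end{notation}

Let $\mathcal T$ be the $\Lambda$-scheme with coordinates $z,U_i,V_i$
and equations $U_iV_i=z-\theta_i$, and let
$$\tau:\mathcal T\to S_\Lambda,\qquad x=U_1U_2U_3,\quad y=V_1V_2V_3\,.$$
The torus $\{\lambda_1\lambda_2\lambda_3=1\}$ acts on $\mathcal T$ by
$U_i\mapsto\lambda_iU_i$ and $V_i\mapsto\lambda_i^{-1}V_i$. The map
$\tau$ is a torsor under this torus, trivialized over
$\{z_{i-1}z_{i+1}\neq0\}$ by $U_{i-1}$ and $U_{i+1}$. In particular
$\mathcal T$ is a smooth irreducible fourfold.

\begin{lemma}\label{iso}
The functions $z,U_i,V_i$ and $n_1,n_2,n_3,m$ define an isomorphism
$$\{g\neq0\}_\Lambda\simeq\mathcal T\times\Gm^4\,.$$
\end{lemma}

\begin{proof}
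Both sides are affine varieties of dimension $8$, so it is enough to
show that the comorphism is surjective. Its image contains $m'$ and
$g^{-1}$. It contains $x$ and $y$ by \eqref{UV}, and also
$\xi_i=U_im/n_{i+1}$ and $\eta_i=V_im'/n_{i-1}$. The polynomial
$xA_0+A_1T+A_2T^2$ takes the value $\xi_i$ at $T=z_i$, and the
differences $z_i-z_j$ are non-zero constants. By Lagrange interpolation,
$A_1$ and $A_2$ are in the image, and $xA_0$ is a $\Lambda$-linear
combination of the three functions
$$\xi_iz_{i-1}z_{i+1}=x\cdot V_{i-1}V_{i+1}\,\frac{m'}{n_{i+1}}\,.$$
Hence $A_0$ is in the image too. The same argument applies to the $B_j$.
\end{proof}

\begin{lemma}\label{span}
Over every geometric point of $S$ there is a point of $S\times\AF^6$ at
which the LNDs of $\KK[S\times\AF^6]$ annihilating $g$ span a subspace
that projects onto the tangent plane of $S$.
\end{lemma}

\begin{proof}
Let $\mathbf1=(1,1,1)$. Let $H\subseteq\Lambda^3$ be the plane of
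vectors with sum zero, and let $\mathrm{pr}$ be the projection onto $H$
along $\mathbf1$. Write
$$(U_1,U_2,U_3)=U_*\mathbf1+p,\qquad(V_1,V_2,V_3)=V_*\mathbf1+q\,,$$
where $p$ and $q$ take values in $H$. After eliminating $z$, the
equations of $\mathcal T$ become
$$V_*\,p+U_*\,q=-\mathrm{pr}\bigl((p_iq_i+\theta_i)_i\bigr)\,.$$
They determine $U_*$ and $V_*$ wherever $p$ and $q$ are linearly
independent.

By Galois descent, $H$ has a basis of vectors $e$ such that
$\gamma(e_i)=e_{\pi(i)}$ for every Galois element $\gamma$ with
permutation $\pi$. We regard $(p,q)$ as a $2\times2$ matrix in this
basis and put $D=\det(p,q)$. By the above and Lemma \ref{iso},
$$\{g\neq0,\ D\neq0\}_\Lambda\simeq\mathrm{GL}_2\times\Gm^4\,.$$
The even Galois elements fix the entries of the matrix, and the odd ones
exchange its columns. The coordinate ring of $\Gm^4$ is Galois stable.
Therefore the action of $\SL_2$ by left multiplication on the first
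factor descends to $\KK$.

This open set is principal, given by the regular function $h=g^eD^2$
with $e\gg0$, which is defined over $\KK$. The Lie algebra
$\mathfrak{sl}_2(\KK)$ is spanned by nilpotent elements. By Lemma
\ref{LND} (iii) they give LNDs of $\KK[S\times\AF^6]$ that annihilate
$g$ and span the tangent spaces of the $\SL_2$-orbits in $\{h\neq0\}$.

Now consider the slice $\mathcal T\times\{1\}$. By \eqref{UV} its
projection to $S$ is $\tau$, and the orbits in it are the non-zero level
sets of $D$. So it suffices to find, on each fiber of $\tau$, a point
where $D\neq0$ and where $dD$ is non-zero on the tangent space of the
fiber. Up to a constant factor,
$$D=\sum_{i\in\ZZ/3}(U_iV_{i+1}-U_{i+1}V_i)\,.$$
The torus acts on the six monomials through the distinct non-trivial
characters $\lambda_i/\lambda_j$. At most one of the products $U_iV_i$
vanishes at a given point, so some of the six monomials is non-zero
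there. Hence $D$ is non-constant on every fiber of $\tau$, and a general
point of the fiber has the required properties.
\end{proof}

\subsection{The dichotomy}

Together with Theorem \ref{main}, this construction decides stable
rigidity for all affine Ch\^atelet surfaces.

\begin{theorem}\label{chatelet}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $S$ is not stably rigid.
\item $[S]=0$ in $\RR$.
\item $S$ is stably rational over $\KK$.
\item $a$ is a square in the splitting field of $P$.
\item $S\times\AF^6$ is flexible.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii). Formula \eqref{class} and
Theorem \ref{LL} (ii) give (ii)$\Rightarrow$(iii). Lemma \ref{brauer} is
(iii)$\Rightarrow$(iv), and (v)$\Rightarrow$(i) is clear.

To prove (iv)$\Rightarrow$(v), we use the following remark. On a smooth
affine variety, the geometric points where the LNDs do not span the
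tangent space form a closed set $W$ that is stable under all
$\KK$-automorphisms. As $\KK$ is infinite, $W$ is stable under every
$\KK_+$-action.

Assume (iv). Then $a$ is a square or a square multiple of the
discriminant. In the first case $S=\{xy=P(z)\}$. The LNDs
$x\partial_z+P'(z)\partial_y$ and $y\partial_z+P'(z)\partial_x$ are
independent where $P'(z)\neq0$. At a point where $P'(z)=0$ we have
$x\neq0$, so $z$ is non-constant on the orbit of the first one. Thus
$W=\emptyset$, and both $S$ and $S\times\AF^6$ are flexible.

In the second case, the set $W\subseteq S\times\AF^6$ is stable under
translations of $\AF^6$, so it is a union of fibers over $S$. By Lemma
\ref{span} it contains no such fiber, and so it is empty.
\end{proof}

\begin{corollary}\label{cor-surface}
Assume that $P$ is irreducible, and that $a$ is not a square but is a
square multiple of the discriminant of $P$. Then $S$ is not ruled over
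$\KK$, while $S\times\AF^6$ is flexible.
\end{corollary}

\begin{proof}
Under these assumptions $S$ is not rational over $\KK$
\cite[Th\'eor\`eme 1]{BCSS}. Suppose that $S$ is birational to
$\Gamma\times\PP^1$. Then the curve $\Gamma$ is stably rational by
Theorem \ref{chatelet}, hence rational by L\"uroth's theorem. This is a
contradiction.
\end{proof}

\begin{example}
The discriminant of $z^3-2$ is $-3\cdot6^2$. So the surface
$u^2+3v^2=z^3-2$ over $\QQ$ is not ruled and has a flexible cylinder.
The surface $u^2+v^2=z^3-2$ over $\QQ$ is stably rigid. Over $\CC$ both
become the Danielewski surface $xy=z^3-2$.
\end{example}

\section{Applications}\label{app}

From now on $\KK$ is algebraically closed. Let $C$ be a smooth
projective curve with function field $F$, and let
$S=\{u^2-av^2=P(z)\}$ be an affine Ch\^atelet surface over $F$, with $P$
monic.

\subsection{The Makar-Limanov invariant of a cylinder}

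Let $B\subseteq C\times\PP^1$ be the complement of the graph of a
non-constant morphism $C\to\PP^1$. The graph is ample. So $B$ is an
affine surface, and $B\to C$ is an $\AF^1$-bundle. We identify its
generic fiber with $\spec F[z]$.

\begin{lemma}\label{model}
There is a smooth affine threefold $X$ with a smooth surjective morphism
$X\to C$ whose generic fiber is $S$, such that $z$ extends to a morphism
$X\to B$.
\end{lemma}

\begin{proof}
Choose a dense affine open set $U\subseteq C$ over which $z$ trivializes
$B$, the coefficients of $P$ are regular, and both $a$ and the
discriminant of $P$ are units. Over $U$ we take the hypersurface
$X_U\subseteq U\times\AF^3$ given by the equation of $S$.

Let $c\in C\setminus U$. Let $t$ be a uniformizer at $c$, and let
$z_c\in F[z]$ be a fiber coordinate of $B$ near $c$. By Tsen's theorem,
$S$ has an $F$-point with $z_c=0$, say with $u=u_0$ and $v=v_0$. Put
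$$u'=t^{-e}(u-u_0),\qquad v'=t^{-e}(v-v_0),\qquad z'=t^{-e}z_c\,.$$
Since $S$ is smooth, for $e\gg0$ its equation in $u',v',z'$, multiplied
by a suitable power of $t$, reduces modulo $t$ to a non-zero linear
form. So the subring $\OO_{C,c}[u',v',z']$ of $F[S]$ is smooth over
$\OO_{C,c}$ with closed fiber $\AF^2$. It contains $z_c$.

These finitely many local models glue with $X_U$ to a scheme $X$ that is
smooth, surjective and affine over $C$. The morphism $X\to B$ is affine,
and hence $X$ is an affine variety.
\end{proof}

\begin{theorem}\label{ML}
Let $X$ be as in Lemma \ref{model}.
\begin{enumerate}[(i)]
\item If $S$ is stably rational over $F$, then
$\ML(X\times\AF^{12})=\KK$.
\item If it is not, and $C$ has positive genus, then $X$ is stably
rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), let $w=(w_1,\ldots,w_6)$ be variables. There is a non-zero
$g\in F[S][w]$, homogeneous of positive degree in $w$, with the
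following property: an element of $F[S]$ annihilated by all the
$F$-linear LNDs of $F[S][w]$ that annihilate $g$ lies in $F$. Indeed, if
$a$ is a square, then $S$ is flexible and we take $g=w_1$. Otherwise we
apply Lemmas \ref{brauer} and \ref{span}.

Fix $c\in C$. Let $X_c$ be the fiber over $c$, and put
$C^\circ=C\setminus\{c\}$ and $X^\circ=X\setminus X_c$. After
multiplying $g$ by an element of $\KK[C^\circ]$, we may assume that its
coefficients are regular on $X^\circ$. Choose $e\geq1$ larger than the
orders of their poles along $X_c$. Since $B$ is affine, the functions on
$B$ that vanish to order at least $e$ along the fiber over $c$ generate
the unit ideal of $F[z]$. So two of them, say $h_1$ and $h_2$, are
coprime in $F[z]$. Choose $b_1,b_2\in F[z]$ with $h_1b_2-h_2b_1=1$.

Let $s_i,s_i'$ be coordinates on $\AF^{12}$, and set
$$w_i=h_1s_i+h_2s_i',\qquad w_i'=b_1s_i+b_2s_i'\qquad(1\leq i\leq6)\,.$$
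Then $F[S][s,s']=F[S][w,w']$. By homogeneity, $g$ is now a regular
function on $X\times\AF^{12}$ that vanishes on $X_c\times\AF^{12}$.

Let $\partial$ be an $F$-linear LND of $F[S][w]$ with $\partial g=0$,
and extend it by $\partial w_i'=0$. A non-zero multiple of $\partial$ by
an element of $\KK[C^\circ]$ preserves $\KK[X^\circ][s,s']$. So it is an
LND of
$$\KK[X^\circ][s,s'][g^{-1}]=\KK[X][s,s'][g^{-1}]\,.$$
By Lemma \ref{LND} (iii), a further non-zero multiple is an LND of
$\KK[X\times\AF^{12}]$. Using these LNDs and the partial derivatives in
$s_i,s_i'$, we get $\ML(X\times\AF^{12})\subseteq\KK[X]\cap F$. This
intersection is $\KK$, since $X$ maps onto the projective curve $C$.

To prove (ii), note that every $\KK_+$-orbit in $X\times\AF^N$ maps to a
point of $C$. So every LND annihilates $F$. As $X$ is affine,
$F[S\times\AF^N]$ is generated by $F$ and $\KK[X\times\AF^N]$. The LND
thus extends to an $F$-linear LND of this ring, which annihilates $F[S]$
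by Theorem \ref{chatelet}.
\end{proof}

\subsection{Non-ruled threefolds}

For the rest of the paper we assume that $P$ is irreducible over $F$,
that $a$ is its discriminant, and that $a$ is not a square. We also
assume that one of the following holds.
\begin{enumerate}[(a)]
\item $C$ has positive genus.
\item $\KK=\CC$, $F=\CC(t)$ and $P=z^3+t^4z+1$, so that
$a=-(4t^{12}+27)$.
\end{enumerate}
Case (a) occurs for every curve of positive genus. Indeed, take $f\in F$
such that both $f$ and $4f+27$ have a simple zero. Then $P=z^3+fz+f$ is
irreducible by Eisenstein's criterion, and $a=-f^2(4f+27)$ is not a
square.

\begin{lemma}\label{nonruled}
A threefold over $\KK$ with function field $F(S)$ is not ruled.
\end{lemma}

\begin{proof}
Suppose that it is birational to $Y\times\PP^1$. In case (a) the
rational map to $C$ is constant on the general fibers of
$Y\times\PP^1\to Y$. So $F\subseteq\KK(Y)$ and $S$ is ruled over $F$,
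contrary to Corollary \ref{cor-surface}. In case (b) the threefold is
stably rational. So the surface $Y$ is rational by Castelnuovo's
theorem, and the threefold is rational. But by
\cite[Th\'eor\`eme 2]{BCSS} the complex hypersurface
$u^2+(4t^{12}+27)v^2=z^3+t^4z+1$ is not rational.
\end{proof}

\begin{corollary}\label{cor-ML}
There is a smooth affine threefold $X$ over $\KK$ that is not ruled and
satisfies
$$\ML(X)=\KK[X]\qquad\mbox{and}\qquad\ML(X\times\AF^{12})=\KK\,.$$
For $\KK=\CC$ it can be chosen unirational.
\end{corollary}

\begin{proof}
Take $X$ as in Lemma \ref{model}. It is not ruled by Lemma
\ref{nonruled}, and so it is rigid by Lemma \ref{LND} (i). Theorems
\ref{chatelet} and \ref{ML} give the second equality.
\end{proof}

\subsection{Failure of cancellation for non-ruled threefolds}

We return to the hypersurface $X_U\to U$ from the proof of Lemma
\ref{model}, and we shrink $U$ as follows.

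First, $S\times\AF^6$ is flexible. After removing finitely many points
from $U$, finitely many $\KK[U]$-linear LNDs therefore span the relative
tangent bundle of $X_U\times\AF^6\to U$ at every point.

Next we fix $c\in U$ and remove further points, different from $c$. We
arrange that $c$ is the divisor of a function $t_c\in\KK[U]$, that
$\KK[U]$ has a non-constant unit, and that $C\setminus U$ has at least
three points. The last condition makes the automorphism group of $U$
finite.

For a closed point $p$ of the fiber $X_c$, with maximal ideal
$\mathfrak m_p\subseteq\KK[X_U]$, let
$$X(p)=\spec\KK[X_U]\bigl[\mathfrak m_p/t_c\bigr]\,.$$
This is an affine modification in the sense of \cite{KZ}: we blow up $p$
and remove the strict transform of $X_c$. Thus $X(p)$ is a smooth affine
threefold that agrees with $X_U$ over $U\setminus\{c\}$. Its fiber over
$c$ is an affine plane on which $z$ takes the constant value $z(p)$.

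\begin{theorem}\label{cancel}
The smooth affine threefolds $X(p)$, $p\in X_c$, are not ruled and fall
into infinitely many isomorphism classes. All the cylinders
$X(p)\times\AF^6$ are isomorphic.
\end{theorem}

\begin{proof}
The threefolds are not ruled by Lemma \ref{nonruled}.

Let $M=X_U\times\AF^6$, with coordinates $w_1,\ldots,w_6$ on the second
factor. The exponentials of the chosen LNDs generate a group of
automorphisms of $M$ over $U$. All its orbits in the connected fiber
$X_c\times\AF^6$ are open, so it acts transitively on this fiber. Hence
the algebras
$$\KK[M]\bigl[\mathfrak m_{(p,0)}/t_c\bigr]
=\KK[X(p)][w_1/t_c,\ldots,w_6/t_c]$$
are isomorphic for all $p$. This proves the last assertion.

Let now $\varphi:X(p)\to X(p')$ be an isomorphism. By flexibility and
Lemma \ref{LND} (ii), $F[S]^*=F^*$. So the units of either threefold
generate a subfield whose relative algebraic closure in the function
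field is $F$. Thus $\varphi^*$ preserves $F$. It also preserves
$\KK[U]=F\cap\KK[X(p)]$, and so $\varphi$ covers an automorphism
$\gamma$ of $U$. The fibers over $U\setminus\{c\}$ are surfaces
$xy=P(z)$ with $\deg P=3$, which are not factorial. Hence $\gamma(c)=c$.

We apply Lemma \ref{aut} over $F$ to $S$ and its pullback by $\gamma$.
It gives $\varphi^*z=\lambda z+\lambda'$ with $\lambda,\lambda'\in F$,
where this affine map sends the roots of $P$ to those of $\gamma^*P$.
The triple $(\gamma,\lambda,\lambda')$ therefore belongs to a finite set
that does not depend on $p$ or $p'$. The roots of each of these two
polynomials are integral at $c$ and have distinct reductions, so
$\lambda$ and $\lambda'$ are regular at $c$. Restricting to the fiber
over $c$ we obtain
$$z(p')=\lambda(c)\,z(p)+\lambda'(c)\,.$$
So only finitely many values $z(p)$ occur in each isomorphism class.
Since $z$ takes every value in $\KK$ on $X_c$, there are infinitely many
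classes.
\end{proof}

\end{document}
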